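\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{ass}[theorem]{Assumptions}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mh}{\mathrm{MHM}}
\newcommand{\MC}{{\mathcal M}}
\newcommand{\NC}{{\mathcal N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rat}{\operatorname{rat}}
\newcommand{\Gr}{\mathrm{Gr}}

\begin{document}

\title[Genera of symmetric products by interpolation]{Genera of symmetric products by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Maxim--Sch\"urmann generating series formulae for symmetric and alternating powers of coefficients on a complex quasi-projective variety, in their full categorical generality. The class of the $n$-th symmetric power of $m$ copies of an object is a polynomial in $m$. Its value at $m=-1$ is, up to sign, the class of the $n$-th alternating power. The two formulae are therefore the values at $1$ and $-1$ of a single identity. The proof uses no Schur functors, symmetric functions or Koszul complexes. We also derive the formulae for Hodge numbers with mixed Hodge module coefficients, and recover Atiyah's description of the Adams operations from the linear term of the same polynomial.
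\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $X$ be a complex quasi-projective variety, possibly singular. Its \emph{symmetric products} are the quotients $X^{(n)}:=X^n/\Sigma_n$, with projections $p_n:X^n\to X^{(n)}$. Their invariants are best computed all at once, in a \emph{generating series}. The model is Macdonald's formula \cite{Mac} for the Euler characteristic,
$$\sum_{n\geq 0}\chi(X^{(n)})\cdot t^n=(1-t)^{-\chi(X)}=\exp\left(\sum_{r\geq 1}\chi(X)\cdot\frac{t^r}{r}\right).$$
Formulae of this kind were found by Zagier \cite{Za} for the signature, by Moonen \cite{Mo} for the arithmetic genus, and by Cheah \cite{Che} for Hodge numbers. Getzler \cite{Ge} placed such formulae in the setting of Karoubian tensor categories.\\

Maxim and Sch\"urmann \cite{MS} allowed \emph{coefficients}. For a complex of mixed Hodge modules $\MC\in D^b\mh(X)$, the group $\Sigma_n$ acts on $p_{n*}\MC^{\boxtimes n}$. The \emph{symmetric power} $\MC^{(n)}$ and the \emph{alternating power} $\MC^{\{n\}}$ are the images of the respective projectors
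\begin{equation}\label{proj}
\frac{1}{n!}\sum_{g\in\Sigma_n}g\qquad\text{and}\qquad\frac{1}{n!}\sum_{g\in\Sigma_n}\sgn(g)\cdot g
\end{equation}
on this object. Write $H^*_{(c)}$ for cohomology with or without compact support.

\begin{theorem}[{\cite[Thm.1.1]{MS}}]\label{hodge}
For $\MC\in D^b\mh(X)$ and $p,q,j\in\Z$, let $h^{p,q,j}:=\dim_\C\Gr_F^p\Gr^W_{p+q}H^j_{(c)}(X,\MC)$, and set
$$h_{(c)}(X,\MC):=\sum_{p,q,j}h^{p,q,j}\cdot y^px^q(-z)^j .$$
Then
\begin{equation}\label{eq-hodge}
\begin{split}
\sum_{n\geq 0}h_{(c)}(X^{(n)},\MC^{(n)})\cdot t^n
&=\prod_{p,q,j}\left(\frac{1}{1-y^px^qz^jt}\right)^{(-1)^jh^{p,q,j}}\\
&=\exp\left(\sum_{r\geq 1}h_{(c)}(X,\MC)(y^r,x^r,z^r)\cdot\frac{t^r}{r}\right).
\end{split}
\end{equation}
Setting $z=1$ gives the corresponding formulae for the $E$-polynomial.
\end{theorem}

The main theorem of \cite{MS} is an abstract form of this result, which covers constructible and coherent coefficients as well. Its hypotheses are as follows.

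\begin{ass}\label{ass}
\begin{enumerate}
\item[(i)] $X\mapsto A(X)$, $f\mapsto f_*$ is a covariant pseudo-functor from complex quasi-projective varieties to Karoubian $\Q$-linear additive categories and $\Q$-linear functors.
\item[(ii)] Each $M\in A(X)$ has external powers $M^{\boxtimes n}\in A(X^n)$, and these are $\Sigma_n$-equivariant objects.
\item[(iii)] $A(pt)$ is symmetric monoidal, with a $\Q$-bilinear product $\otimes$.
\item[(iv)] There are $\Sigma_n$-equivariant isomorphisms $k_*(M^{\boxtimes n})\simeq(k_*M)^{\otimes n}$, where $k$ always denotes the map to a point.
\end{enumerate}
If $f_*$ is given only for proper $f$, we take $X$ projective, so that $k_*$ is defined.
\end{ass}

The projectors (\ref{proj}) then define $M^{(n)},M^{\{n\}}\in A(X^{(n)})$. For $V\in A(pt)$ we denote their images on $V^{\otimes n}$ by $S^nV$ and $\Lambda^nV$; both are the unit object for $n=0$. Let $\bar K_0(A(pt))$ be the Grothendieck ring with respect to $\oplus$ and $\otimes$.

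A \emph{pre-lambda structure} on a commutative ring $R$ is a group homomorphism $\sigma_t:(R,+)\to(1+tR[[t]],\cdot)$ with $\sigma_t(a)=1+at+\cdots$. Its \emph{Adams operations} are defined by
\begin{equation}\label{def-adams}
\sum_{r\geq 1}\Psi_r(a)\cdot t^{r-1}=\sigma_t(a)^{-1}\cdot\frac{d}{dt}\sigma_t(a).
\end{equation}

\begin{theorem}[{\cite[Thm.1.7]{MS}}]\label{main}
Under Assumptions \ref{ass}, the rule $\sigma_t([V]):=\sum_{n\geq 0}[S^nV]\cdot t^n$ defines a pre-lambda structure on $\bar K_0(A(pt))$. For every $M\in A(X)$, the following identities hold in $(\bar K_0(A(pt))\otimes\Q)[[t]]$:
\begin{align}
1+\sum_{n\geq 1}[k_*M^{(n)}]\cdot t^n&=\exp\left(\sum_{r\geq 1}\Psi_r([k_*M])\cdot\frac{t^r}{r}\right),\label{sym}\\
1+\sum_{n\geq 1}[k_*M^{\{n\}}]\cdot t^n&=\exp\left(-\sum_{r\geq 1}\Psi_r([k_*M])\cdot\frac{(-t)^r}{r}\right).\label{alt}
\end{align}
\end{theorem}

After a formal reduction to a point, Theorem \ref{main} consists of two facts. The first is the \emph{binomial formula} for $S^n(V\oplus W)$, without which $\sigma_t$ is not defined. The second, and harder, is the \emph{reciprocity}
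\begin{equation}\label{rec}
\sum_{n\geq 0}[\Lambda^nV]\cdot(-t)^n=\sigma_t([V])^{-1}.
\end{equation}
Both are quoted in \cite{MS} from Heinloth \cite[Lem.4.1]{Hl}. Her proof uses Deligne's Schur functors \cite{De2} and the Littlewood--Richardson rule. The treatments in \cite{Ge,Bi,MS2} decompose equivariant objects according to the irreducible representations of $\Sigma_n$ and pass to symmetric functions.

The shortest earlier route to (\ref{rec}) that we know is homological. One puts the Koszul differential on the objects $\Lambda^iV\otimes S^{n-i}V$, constructs a contracting homotopy, and deduces that the Euler characteristic vanishes in $\bar K_0$; see \cite[\S 9]{Bou} for modules. The signs can also be organized in a tensor category of complexes, which is how Baez, Moeller and Trimble \cite{BMT} handle negation.\\

The aim of this note is to show that no such second construction is needed, because \emph{reciprocity follows from the binomial formula}. That formula says that the symmetric powers of $V^{\oplus m}$ have generating series $\sigma_t([V])^m$. Replacing $V$ by $V^{\oplus m}$ twists $V^{\otimes n}$ by a representation with character $m^{c(g)}$, where $c(g)$ is the number of cycles of $g$, fixed points included. At $m=-1$ this character becomes
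\begin{equation}\label{sign}
(-1)^{c(g)}=(-1)^n\sgn(g),
\end{equation}
and the series becomes $\sigma_t([V])^{-1}$. Section \ref{sec-abstract} justifies this substitution and proves Theorem \ref{main}. Its only input from representation theory is Maschke's theorem and the linear independence of characters, both valid for any finite group. The argument gives an identity of classes, which is what the theorem asserts; the Koszul complex gives in addition an isomorphism of objects.

The ingredients are classical. Evaluating a counting polynomial at negative integers is the theme of Stanley's reciprocity theorems \cite{St}. Cameron and Semeraro \cite{CS} study it for the numerical polynomials $\sum_g m^{c(g)}$. For symmetric functions it gives the familiar rule $h_n[-X]=(-1)^ne_n[X]$. Closest in spirit is Joyal's rule of signs \cite{Jo}, which extends the substitution of species to negative arguments. Our contribution is to use this device directly in $\bar K_0$, in place of the arguments described above.

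Section \ref{sec-hodge} derives Theorem \ref{hodge}. Section \ref{sec-adams} contains two complements that neither theorem depends on. The Appendix recalls the formalism of equivariant objects.

\section{Symmetric products and interpolation}

\subsection{Abstract generating series}\label{sec-abstract}
Let $A$ be a Karoubian $\Q$-linear additive category with a $\Q$-bilinear symmetric monoidal structure. Put $R:=\bar K_0(A)$ and $R_\Q:=R\otimes\Q$. If a finite group $G$ acts on $Y\in A$, let $Y^G$ be the image of the averaging projector. Thus $\Hom(T,Y^G)=\Hom(T,Y)^G$ for all $T\in A$.

We begin with the binomial formula and its usual proof (compare \cite[\S 1]{De2}).

\begin{lemma}\label{binomial}
For $V,W\in A$ we have $S^n(V\oplus W)\simeq\bigoplus_{i=0}^nS^iV\otimes S^{n-i}W$. Hence $\sigma_t$ is a pre-lambda structure on $R$.
\end{lemma}

\begin{proof}
Expand $(V\oplus W)^{\otimes n}=\bigoplus_{I\subset\{1,\dots,n\}}Y_I$, where $Y_I$ has the factor $V$ in the positions of $I$ and $W$ elsewhere. A permutation $g$ carries $Y_I$ to $Y_{gI}$. So a morphism $(f_I):T\to\bigoplus Y_I$ is invariant exactly when $f_{gI}=g\circ f_I$ for all $g$ and $I$. Giving such a family amounts to giving, for each $i$, the single component
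$$f_{\{1,\dots,i\}}:T\to V^{\otimes i}\otimes W^{\otimes(n-i)},$$
invariant under the stabilizer $\Sigma_i\times\Sigma_{n-i}$. The averaging projector of this stabilizer is the tensor product of those of its two factors, so its image is $S^iV\otimes S^{n-i}W$. Yoneda's lemma gives the isomorphism. Thus $V\mapsto\sum[S^nV]t^n$ takes direct sums to products in the group $1+tR[[t]]$, and so extends to $R$.
\end{proof}

Let $E$ be a finite-dimensional rational representation of $G$, with matrices $\rho(g)$ and character $\chi_E$. We write $E\otimes Y$ for the object $Y^{\oplus\dim E}$, on which $g$ acts by the matrix $(\rho(g)_{ij}\cdot g)$. Up to equivariant isomorphism, it is independent of the basis and additive in $E$.

\begin{lemma}\label{linear}
Given the action of $G$ on $Y$, there are elements $a_g\in R_\Q$ such that
$$[(E\otimes Y)^G]=\sum_{g\in G}\chi_E(g)\cdot a_g\qquad\text{for all }E.$$
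\end{lemma}

\begin{proof}
Both sides are additive in $E$. By Maschke's theorem it suffices to solve one linear equation for each isomorphism class of irreducible $E$. The characters of these representations are linearly independent over $\Q$, being nonzero and pairwise orthogonal (\cite[\S 12.1]{Se}). So the rational matrix $(\chi_E(g))$ has a right inverse, and the system is solvable in $R_\Q$.
\end{proof}

Fix $V\in A$. For each $n\geq 1$, apply Lemma \ref{linear} to the action of $\Sigma_n$ on $V^{\otimes n}$, and set
$$P_n(u):=\sum_{g\in\Sigma_n}u^{c(g)}\cdot a_g\in R_\Q[u].$$
Taking for $E$ the trivial and the sign representation, and using (\ref{sign}), we get
\begin{equation}\label{values}
P_n(1)=[S^nV]\qquad\text{and}\qquad P_n(-1)=(-1)^n[\Lambda^nV].
\end{equation}

\begin{prop}\label{family}
In $R_\Q[u][[t]]$ we have
\begin{equation}\label{eq-family}
1+\sum_{n\geq 1}P_n(u)\cdot t^n=\exp\left(u\cdot\sum_{r\geq 1}\Psi_r([V])\cdot\frac{t^r}{r}\right).
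\end{equation}
\end{prop}

\begin{proof}
On each side, the coefficient of $t^n$ is a polynomial in $u$ with coefficients in the $\Q$-vector space $R_\Q$. It therefore suffices to treat $u=m$, a positive integer. The right-hand side is then $\sigma_t([V])^m$ by (\ref{def-adams}), and this equals $\sigma_t([V^{\oplus m}])$ by Lemma \ref{binomial}.

Expanding the tensor power gives an equivariant isomorphism
$$(V^{\oplus m})^{\otimes n}\simeq E_m\otimes V^{\otimes n},$$
where $E_m$ is the permutation representation of $\Sigma_n$ on the words of length $n$ in $m$ letters. A word is fixed by $g$ exactly when it is constant on each cycle of $g$, so $\chi_{E_m}(g)=m^{c(g)}$. Hence $[S^n(V^{\oplus m})]=P_n(m)$ by Lemma \ref{linear}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion is Lemma \ref{binomial} for $A=A(pt)$. Put $V:=k_*M$. Pseudo-functoriality (see the Appendix) and Assumption \ref{ass}(iv) give equivariant isomorphisms
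$$k_*p_{n*}M^{\boxtimes n}\simeq k_*M^{\boxtimes n}\simeq V^{\otimes n}.$$
The functor $k_*$ is $\Q$-linear, so it respects the projectors (\ref{proj}). Like any functor, it respects the splitting of an idempotent. Therefore
$$k_*M^{(n)}\simeq S^nV\qquad\text{and}\qquad k_*M^{\{n\}}\simeq\Lambda^nV.$$
By (\ref{values}), formula (\ref{sym}) is (\ref{eq-family}) at $u=1$, and formula (\ref{alt}) is (\ref{eq-family}) at $u=-1$ with $t$ replaced by $-t$.
\end{proof}

\subsection{The example of mixed Hodge modules}\label{sec-hodge}
We use the following facts about mixed Hodge modules. The first two are already needed to state Theorem \ref{hodge}. The third is the ordinary K\"unneth theorem, which involves no group action.

\begin{enumerate}
\item[(a)] The categories $D^b\mh(-)$ have direct images $f_*$, $f_!$ and external products. These lift the usual operations on the underlying rational sheaf complexes $\rat(\MC)$. On a point, $\mh(pt)$ is the category of graded polarizable mixed Hodge structures, and $\rat$ is the forgetful functor (\cite{Sa}). Idempotents split in $D^b\mh(X)$ (\cite{BS}).
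\item[(b)] $\MC^{\boxtimes n}$ has a $\Sigma_n$-equivariant structure lifting the usual one on $\rat(\MC)^{\boxtimes n}$ (\cite[Thm.1.9]{MSS}).
\item[(c)] The topological cross product
$$H^*_{(c)}(X,\MC)\otimes H^*_{(c)}(X',\NC)\to H^*_{(c)}(X\times X',\MC\boxtimes\NC)$$
is an isomorphism of graded mixed Hodge structures (\cite[1.12]{MSS}).
\end{enumerate}

Let $A$ be the category of finite-dimensional complex vector spaces graded by triples $(p,q,j)\in\Z^3$, with symmetry $v\otimes v'\mapsto(-1)^{jj'}v'\otimes v$. Sending a line of degree $(p,q,j)$ to $y^px^q(-z)^j$ defines a ring homomorphism
$$h:\bar K_0(A)\to\Z[y^{\pm1},x^{\pm1},z^{\pm1}].$$
The count of lines at the end of the next proof is the standard one, as in \cite{MS} and \cite[Cor.2]{MSS}.

\begin{proof}[Proof of Theorem \ref{hodge}]
By (c), the iterated cross product
$$H^*_{(c)}(X,\MC)^{\otimes n}\to H^*_{(c)}(X^n,\MC^{\boxtimes n})=H^*_{(c)}(X^{(n)},p_{n*}\MC^{\boxtimes n})$$
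is an isomorphism of graded mixed Hodge structures. It is $\Sigma_n$-equivariant, with Koszul signs on the left. Indeed, this can be checked on the underlying rational vector spaces, where by (b) it is the associativity and graded commutativity of the cross product.

The functor $\Gr_F\Gr^W$ is $\Q$-linear and compatible with tensor products (\cite{De}). Put $V:=\Gr_F\Gr^WH^*_{(c)}(X,\MC)\in A$. Taking images of the projectors (\ref{proj}), we obtain
\begin{equation}\label{hodge-powers}
h_{(c)}(X^{(n)},\MC^{(n)})=h([S^nV]),\qquad h_{(c)}(X^{(n)},\MC^{\{n\}})=h([\Lambda^nV]).
\end{equation}

Now $V$ is a direct sum of lines, $h^{p,q,j}$ of them in degree $(p,q,j)$. Let $L$ be such a line, and put $w:=y^px^qz^j$. A permutation $g$ acts on $L^{\otimes n}$ by $\sgn(g)^j$. So $h(\sigma_t([L]))$ equals $(1-wt)^{-1}$ for $j$ even, and $1-wt$ for $j$ odd. Lemma \ref{binomial} gives the product in (\ref{eq-hodge}). The exponential form follows from $-\log(1-wt)=\sum_{r\geq1}w^rt^r/r$.
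\end{proof}

\begin{remark}\rm
By (\ref{hodge-powers}) and the case $u=-1$ of (\ref{eq-family}), we also have
$$\sum_{n\geq 0}h_{(c)}(X^{(n)},\MC^{\{n\}})\cdot t^n=\prod_{p,q,j}\left(1+y^px^qz^jt\right)^{(-1)^jh^{p,q,j}}.$$
Here $X^{(n)}$ cannot always be replaced by the configuration space of $n$ distinct points, even when $\rat(\MC)$ is a sheaf. For $X=pt$ and $\MC=\Q^2$ one has $\MC^{\{2\}}=\Q$, while that configuration space is empty. So \cite[Cor.1.5]{MS}, in the version cited, needs a further hypothesis.
\end{remark}

\section{Adams operations and integrality}\label{sec-adams}

We return to the setting of Section \ref{sec-abstract}. The term of (\ref{eq-family}) that is linear in $u$ gives, rationally, the description of $\Psi_n$ due to Atiyah \cite{A}, which is used in \cite[Sec.3]{MS}.

\begin{cor}
Let $\gamma\in\Sigma_n$ be an $n$-cycle. Then
$$\Psi_n([V])=\sum_E\chi_E(\gamma)\cdot[(E\otimes V^{\otimes n})^{\Sigma_n}]\quad\text{in }R_\Q,$$
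where $E$ runs over the irreducible rational representations of $\Sigma_n$.
\end{cor}

\begin{proof}
These representations are absolutely irreducible, so their characters are orthonormal. In Lemma \ref{linear} we may therefore take $a_g=\frac{1}{n!}\sum_E\chi_E(g)[(E\otimes V^{\otimes n})^{\Sigma_n}]$. There are $(n-1)!$ permutations with $c(g)=1$, all conjugate to $\gamma$. Comparing coefficients of $ut^n$ in (\ref{eq-family}) gives $(n-1)!\,a_\gamma=\Psi_n([V])/n$.
\end{proof}

The interpolation can also be done without denominators.

\begin{prop}
The reciprocity (\ref{rec}) holds in $R[[t]]$.
\end{prop}

\begin{proof}
Fix $n\geq1$, and put $s:=\sigma_t([V])$ and $b_m:=(-1)^m\binom{n+1}{m+1}$. A polynomial $f$ of degree at most $n$ has vanishing $(n+1)$-st difference, so $f(-1)=\sum_{m=0}^nb_mf(m)$. Taking $f(u)=u^{c(g)}$ shows that the virtual representations $(-1)^n[\sgn]$ and $\sum_mb_m[E_m]$ have the same character. Hence they are equal. Applying the additive map $E\mapsto[(E\otimes V^{\otimes n})^{\Sigma_n}]\in R$, we find that $(-1)^n[\Lambda^nV]$ is the coefficient of $t^n$ in
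\[
\sum_{m=0}^nb_ms^m=s^{-1}\left(1-(1-s)^{n+1}\right)\equiv s^{-1}\pmod{t^{n+1}}.\qedhere
\]
\end{proof}

\section{Appendix: Equivariant objects and direct images}

We spell out the meaning of equivariance in Assumptions \ref{ass}, following \cite[Sec.4]{MS}. The pairs $(Z,N)$ with $N\in A(Z)$ form a category. An arrow $(Z,N)\to(Z',N')$ over $f:Z\to Z'$ is a morphism $f_*N\to N'$. For a $G$-variety $Z$, a \emph{$G$-equivariant structure} on $N$ is a lift of the action to $(Z,N)$.

Let $\iota_f:(Z,N)\to(Z',f_*N)$ be the arrow given by the identity of $f_*N$. Every arrow from $(Z,N)$ over $f$ is $\phi\circ\iota_f$ for a unique morphism $\phi$ of $A(Z')$. If $f$ is $G$-invariant, the rule $g\circ\iota_f=\iota_f\circ g$ therefore defines an action of $G$ on $f_*N$.

For $k:Z'\to pt$, the canonical isomorphism $(kf)_*N\simeq k_*f_*N$ identifies $\iota_{kf}$ with $\iota_k\circ\iota_f$. Since
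$$k_*(g)\circ\iota_k\circ\iota_f=\iota_k\circ g\circ\iota_f=\iota_k\circ\iota_f\circ g,$$
uniqueness shows that this isomorphism is equivariant. The proof of Theorem \ref{main} uses the case $f=p_n$.

\end{document}
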